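\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Classification of almost periodic states beyond the injective and extremal cases}
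\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartglass and Nelson proved that an extremal almost periodic state on the injective type $\mathrm{III}_1$ factor $R_\infty$ is determined up to conjugacy by its point spectrum. We extend this to all separable type $\mathrm{III}_1$ factors, for the states whose eigenvalues are all carried by central sequences, and we determine which point spectra occur. We also show that a McDuff type $\mathrm{III}_1$ factor has an almost periodic state if and only if its modular flow is almost periodic modulo approximately inner automorphisms. On $Q\ot R_\infty$, with $Q$ a full type $\mathrm{II}_1$ factor, extremality alone suffices for uniqueness. Finally, we parameterize all almost periodic states on injective factors, extremal or not, by ergodic actions of countable subgroups of $\R_+$.
\end{abstract}

\maketitle

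\section*{Introduction}

A faithful normal state $\vphi$ on a factor $M$ is \emph{almost periodic} if $\Delta_\vphi$ is diagonalizable, and \emph{extremal} if its centralizer $M^\vphi$ is a factor. Write $\Sd(\vphi)$ for the point spectrum of $\Delta_\vphi$. Given a countable subgroup $\Lambda$ of the multiplicative group $\R_+=(0,\infty)$, we say that $\vphi$ is \emph{$\Lambda$-almost periodic} if it is almost periodic and $\Sd(\vphi)\subset\Lambda$.

The basic examples are product states. For $0<\lambda<1$, let $\phi_\lambda$ be the state on $M_2(\C)$ with density $\frac{1}{1+\lambda}\mathrm{diag}(1,\lambda)$. For $\Lambda\neq\{1\}$, let $(R_\Lambda,\vphi_\Lambda)$ be the infinite tensor product in which each $(M_2(\C),\phi_\lambda)$ with $\lambda\in\Lambda\cap(0,1)$ occurs infinitely often. For $\Lambda=\{1\}$, let it be the injective type $\mathrm{II}_1$ factor $R$ with its trace. The state $\vphi_\Lambda$ is extremal with point spectrum $\Lambda$, and $R_\Lambda$ is the Araki--Woods factor $R_\infty$ when $\Lambda$ is dense. Building on Haagerup's work on periodic states \cite{Haa89}, Hartglass and Nelson \cite{HN24} proved that these are the only extremal almost periodic states on diffuse separable injective factors.

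At the opposite extreme, Connes showed that on a full factor the extremal almost periodic weights are unique up to scaling, amplification, and unitary conjugacy \cite[Theorem 4.7]{Con74}. Houdayer and Marrakchi recently proved that any separable type $\mathrm{III}_1$ factor with an almost periodic state has an extremal one \cite[Theorem D]{HM26}, but we know of no uniqueness theorem for general factors. The point spectrum does not classify extremal states in general, even when $M\cong M\ot R_\infty$ (Example~\ref{ex:sharp}). We show that it does once extremality is witnessed by central sequences.

Call an almost periodic state $\vphi$ \emph{centrally extremal} if for every $\lambda\in\Sd(\vphi)$ there is a bounded sequence $(x_n)$ in $M$ with
\[
\sigma_t^\vphi(x_n)=\lambda^{it}x_n,\qquad \inf_n\|x_n\|_\vphi>0,\qquad \|x_ny-yx_n\|_\vphi\to0\quad\text{for all }y\in M.
\]
Such a state is extremal (Lemma~\ref{lem:extremal}). Every extremal almost periodic state on $R_\infty$ is centrally extremal, by \cite{HN24}. So is the infinite tensor power of any almost periodic state on any factor, as one sees by shifting elementary tensors of eigenoperators to infinity.

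The model for these states comes from the continuous core $c(M)$, with its trace $\tau$ and its action $\theta$ of $\R_+$ satisfying $\tau\circ\theta_s=s\tau$. For $M$ of type $\mathrm{III}_1$ and $\Lambda\leq\R_+$ countable and dense, set
\begin{equation}\label{eqn:model}
M_\Lambda:=p\big(c(M)\rtimes_\theta\Lambda\big)p,
\end{equation}
where $p\in c(M)$ is a projection of trace one, and let $\omega_\Lambda$ be the restriction of the dual weight of $\tau$. Since $c(M)$ is a factor, $(M_\Lambda,\omega_\Lambda)$ depends up to isomorphism only on $\Lambda$ and the algebra $M$. Our main result is as follows.

\begin{thmalpha}\label{thm:A}
Let $\vphi$ be an almost periodic state on a separable type $\mathrm{III}_1$ factor $M$, and let $\Lambda$ be the group generated by $\Sd(\vphi)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\vphi$ is centrally extremal;
\item $(M,\vphi)\cong(M,\vphi)\ot(R_\Lambda,\vphi_\Lambda)$;
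\item $M\cong M\ot R_\infty$ and $(M,\vphi)\cong(M_\Lambda,\omega_\Lambda)$.
\end{enumerate}
In particular, two centrally extremal almost periodic states on $M$ are conjugate by an automorphism if and only if they have the same point spectrum.
\end{thmalpha}

The proof has two parts. In Section~\ref{sec:core} we show that \emph{every} $\Lambda$-almost periodic state on $M$ is a tensor factor of the single state $\omega_\Lambda$, with an injective complement. In Section~\ref{sec:central} we show that a centrally extremal state absorbs $\vphi_\Lambda$. The theorem of Hartglass and Nelson, which we use and do not reprove, then disposes of the complement. The following consequence needs no extremality at all.

\begin{coralpha}\label{cor:B}
Let $M$ be any separable factor and $\Lambda\leq\R_+$ a countable dense subgroup. For any two $\Lambda$-almost periodic states $\vphi,\psi$ on $M$, the states $\vphi\otimes\vphi_\Lambda$ and $\psi\otimes\vphi_\Lambda$ are conjugate by an automorphism of $M\ot R_\Lambda$.
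\end{coralpha}

We next determine which groups occur. The modular flow defines a homomorphism $\delta_M$ from $\R$ to the Polish group $\Aut(M)/\overline{\Inn}(M)$ that does not depend on the state. Let $G_M$ be the closure of its range. When $G_M$ is compact, composition with $\delta_M$ identifies its dual with a countable subgroup $\Gamma_M$ of $\widehat{\R}=\R_+$.

\begin{thmalpha}\label{thm:C}
Let $M$ be a separable type $\mathrm{III}_1$ factor and $\Lambda\leq\R_+$ a countable dense subgroup. If $M$ has a $\Lambda$-almost periodic state, then $G_M$ is compact and $\Gamma_M\subset\Lambda$. Conversely, if $G_M$ is compact and $\Gamma_M\subset\Lambda$, then $M\ot R\cong M_\Lambda$. Consequently:
\begin{enumerate}
\item If $M\cong M\ot R$, then $M$ has an almost periodic state if and only if $G_M$ is compact. In that case the point spectra of its extremal almost periodic states are exactly the countable dense subgroups containing $\Gamma_M$.
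\item If $M\cong M\ot R_\infty$ and $G_M$ is compact, then $\Sd$ is a bijection from the conjugacy classes of centrally extremal almost periodic states onto the same set of groups.
\end{enumerate}
\end{thmalpha}

For $M=R_\infty$ one has $\Gamma_M=\{1\}$, and (2) is the parameterization in \cite{HN24}. For \emph{full} $M$, Marrakchi proved that compactness of $G_M$ yields an almost periodic state on $M\ot R$, by realizing a $3$-cohomology obstruction on a hyperfinite factor \cite[Corollary F]{Mar25}. Theorem~\ref{thm:C} removes fullness. The hypothesis $M\cong M\ot R$ in (1) cannot be dropped, by \cite[Corollary C]{Mar25}.

On a large class of non-injective factors, the theorem of Hartglass and Nelson holds with no assumption on central sequences.

\begin{thmalpha}\label{thm:D}
Let $(Q,\tau)$ be a separable full type $\mathrm{II}_1$ factor and $N$ a diffuse separable injective factor. For every extremal almost periodic state $\vphi$ on $Q\ot N$,
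\[
(Q\ot N,\vphi)\cong(Q,\tau)\ot(R_\Lambda,\vphi_\Lambda),\qquad \Lambda=\Sd(\vphi).
\]
\end{thmalpha}

Our last result keeps injectivity and drops extremality. For a countable subgroup $\Lambda\leq\R_+$, a \emph{$\Lambda$-system} $(X,\mu,d)$ consists of a standard Borel $\Lambda$-space $X$, a probability measure $\mu$ for which every invariant Borel set is null or conull, and a Borel function $d\colon X\to\{1,2,\ldots,\infty\}$. The measure $\mu$ need not be quasi-invariant. We require one of the following:
\begin{enumerate}[label=(\Roman*)]
\item $d<\infty$ $\mu$-almost everywhere, and $\mu=d\cdot 1_{X_0}\cdot\nu$ for a Borel set $X_0$ and a $\sigma$-finite measure $\nu$ with $\nu(\lambda A)=\lambda\nu(A)$ for all $\lambda\in\Lambda$ and Borel $A$;
\item $d=\infty$ $\mu$-almost everywhere.
\end{enumerate}
An isomorphism is an equivariant Borel isomorphism between invariant conull sets that preserves $\mu$ and, $\mu$-almost everywhere, $d$. In Section~\ref{sec:discrete} we attach a $\Lambda$-system to each $\Lambda$-almost periodic state $\vphi$ on a factor. There $L^\infty(X,\mu)$ is the center of $M^\vphi$, and $d$ equals $n$ on the type $\mathrm{I}_n$ part and $\infty$ on the type $\mathrm{II}_1$ part.

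\begin{thmalpha}\label{thm:E}
This assignment is a bijection from the isomorphism classes of separable injective factors with a $\Lambda$-almost periodic state onto the isomorphism classes of $\Lambda$-systems. The factor is $R_\infty$ if and only if the diagonal action of $\Lambda$ on $X\times\R_+$ is ergodic.
\end{thmalpha}

The extremal states are those for which $\mu$ is a point mass. An almost periodic modular flow extends to an action of a compact abelian group, and such actions on injective factors were classified by Jones--Takesaki and Kawahigashi--Takesaki \cite{JT84,KT92} (see also \cite{ST85}). The uniqueness half of Theorem~\ref{thm:E} falls within the scope of that theory. What we add is an explicit commutative invariant, its range, and a direct derivation from \cite{HN24}.

\section{Preliminaries}

Apart from ultrapowers, von Neumann algebras are separable, meaning that they have separable predual. States are faithful and normal, and weights are faithful, normal, and semifinite. We write $\|x\|_\vphi=\vphi(x^*x)^{1/2}$ and give $\Aut(M)$ the $u$-topology. Our reference for modular theory and crossed products is \cite{Tak03}.

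Let $M^{(\vphi,\lambda)}=\{x\in M\colon\sigma_t^\vphi(x)=\lambda^{it}x\ \forall t\in\R\}$, and let $M^{(\vphi,\mathrm{eig})}$ be the $*$-algebra spanned by these \emph{eigenoperators}. For a state $\vphi$, $x\in M^{(\vphi,\lambda)}$, and $y\in M$,
\begin{equation}\label{eqn:eigen}
\vphi(xy)=\lambda\vphi(yx)\qquad\text{and}\qquad\|yx\|_\vphi\leq\lambda^{-1/2}\|x\|\,\|y\|_\vphi.
\end{equation}
Let $G$ be the compact dual of a countable subgroup $\Lambda\leq\R_+$, written additively, and define $\iota\colon\R\to G$ by $(\iota(t)|\lambda)=\lambda^{it}$. This map has dense range, and it is injective if $\Lambda$ is dense. If $\vphi$ is a $\Lambda$-almost periodic state, then $M^{(\vphi,\mathrm{eig})}$ is weak* dense, and there is a continuous action $\alpha$ of $G$ with $\alpha_{\iota(t)}=\sigma_t^\vphi$. The maps
\[
\E_\lambda(x)=\int_G\overline{(g|\lambda)}\,\alpha_g(x)\,dg
\]
project onto $M^{(\vphi,\lambda)}$ and satisfy $\|x\|_\vphi^2=\sum_\lambda\|\E_\lambda(x)\|_\vphi^2$. Any almost periodic weight satisfies $(M^\vphi)'\cap M=Z(M^\vphi)$ by \cite[Theorem 10]{Con72}, and $\Sd(\vphi)$ is a group when $\vphi$ is extremal.

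We use three results of Hartglass and Nelson.

\begin{thm}[{\cite[Theorem A, Lemmas 2.1 and 2.5]{HN24}}]\label{thm:HN}
Let $\vphi$ be an extremal almost periodic state on a diffuse factor $M$, and let $\Lambda=\Sd(\vphi)$.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is injective, then $(M,\vphi)\cong(R_\Lambda,\vphi_\Lambda)$.
\item If $\psi$ is a $\Lambda$-almost periodic state on a factor, then $\vphi\otimes\psi$ is extremal with point spectrum $\Lambda$.
\item For $\lambda\in\Lambda\cap(0,1)$ there is a $\sigma^\vphi$-invariant subfactor $F\subset M$ with $(F,\vphi|_F)\cong(M_2(\C),\phi_\lambda)$.
\end{enumerate}
\end{thm}

If $F\subset M$ is a $\sigma^\vphi$-invariant finite dimensional subfactor and $F^c=F'\cap M$, then $\vphi=\vphi|_F\otimes\vphi|_{F^c}$. In matrix units $e_{ij}$ that diagonalize the density of $\vphi|_F$, the $\vphi$-preserving expectation onto $F^c$ is
\begin{equation}\label{eqn:expectation}
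\E_{F^c}(y)=\sum_{i,j}\vphi(e_{jj})\,e_{ij}\,y\,e_{ji}.
\end{equation}

We recognize tensor products through uniqueness of the GNS representation. Namely, a state-preserving $*$-homomorphism from a weak* dense unital $*$-subalgebra of $(M_1,\vphi_1)$ onto one of $(M_2,\vphi_2)$ extends to an isomorphism $(M_1,\vphi_1)\cong(M_2,\vphi_2)$.

Suppose $N$ has a trace $\tau$ and an action $\theta$ of $\Lambda$ with $\tau\circ\theta_\lambda=\lambda\tau$. Let $L=N\rtimes_\theta\Lambda$, with canonical unitaries $u_\lambda$ and dual weight $\hat\tau$. Then $\hat\tau$ is almost periodic and
\begin{equation}\label{eqn:crossed}
L^{(\hat\tau,\lambda)}=Nu_\lambda,\qquad\hat\tau\circ\Ad u_\lambda=\lambda\hat\tau,\qquad N'\cap L=Z(N).
\end{equation}
Thus $L$ is a factor exactly when $\theta$ is ergodic on $Z(N)$. If $N$ is a factor and $p\in N$ is a projection of trace one, then $\hat\tau$ restricts to an extremal state on $pLp$ with point spectrum $\Lambda$. This applies to $\omega_\Lambda$.

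Finally, we need the cohomology lemma of Bures, Connes, Krieger, and Sutherland, in the case of a single transformation.

\begin{thm}[{\cite[Theorem 5.5]{Sut85}, \cite[Appendix]{JT84}}]\label{thm:cohomology}
Let $T$ be an aperiodic ergodic nonsingular automorphism of a standard measure space $Y$. Let $\mathcal G$ be a Polish group and $\mathcal H$ a normal Borel subgroup. If $a,b\colon Y\to\mathcal G$ are Borel and $a(y)\in\overline{\mathcal H}\,b(y)$ almost everywhere, then there is a Borel map $\rho\colon Y\to\overline{\mathcal H}$ such that
\[
\rho(Ty)\,a(y)\,\rho(y)^{-1}\in\mathcal H\,b(y)\qquad\text{almost everywhere.}
\]
\end{thm}

In our applications $\mathcal H$ is the image of a Polish group of unitaries under $\Ad$. It is therefore Borel, and Borel maps into $\mathcal H$ lift to Borel maps into those unitaries.

\section{Crossed products of the core by dense subgroups}\label{sec:core}

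Fix a factor $M$ with a state $\vphi$, and a countable dense subgroup $\Lambda\leq\R_+$. In this section we give two descriptions of $L:=c(M)\rtimes_\theta\Lambda$. The core is generated by $M$ and a one-parameter group $h^{it}$ implementing $\sigma^\vphi$. The action $\theta$ fixes $M$ and satisfies $\theta_s(h)=sh$, and
\[
\tau=\hat\vphi(h^{-1/2}\,\cdot\,h^{-1/2}),\qquad\text{where}\quad\hat\vphi(x)=\vphi\Big(\int_0^\infty\theta_s(x)\,\frac{ds}{s}\Big).
\]
Up to isomorphism, $(c(M),\tau,\theta)$ does not depend on $\vphi$ \cite[Chapter XII]{Tak03}.

The first description untwists the modular flow by means of the unitaries $u_\lambda$. It is an almost periodic counterpart of the mechanism behind the uniqueness of dominant weights in \cite{CT77}.

\begin{thm}\label{thm:split}
Suppose $\vphi$ is $\Lambda$-almost periodic, and let $p=1_{(1,\infty)}(h)$. Then $\tau(p)=1$, and there is an injective factor $K$ with a $\Lambda$-almost periodic state $\kappa$ such that
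\[
(pLp,\hat\tau)\cong(M,\vphi)\ot(K,\kappa).
\]
\end{thm}
\begin{proof}
A positive $x\in M^\vphi$ commutes with $h$, so
\begin{equation}\label{eqn:trace}
\tau(xp)=\vphi\Big(x\int_0^\infty(sh)^{-1}1_{(1,\infty)}(sh)\,\frac{ds}{s}\Big)=\vphi(x)\int_1^\infty\frac{dr}{r^2}=\vphi(x).
\end{equation}
In particular $\tau(p)=1$.

Let $K_0\subset L$ be generated by the $h^{it}$ and the $u_\lambda$. Then $K_0\cong L^\infty(\R_+)\rtimes\Lambda$ is an injective factor, because $\Lambda$ is abelian and acts freely and ergodically. Set $K=pK_0p$ and $\kappa=\hat\tau|_K$. As $K$ is $\sigma^{\hat\tau}$-invariant, $\kappa$ is $\Lambda$-almost periodic and there is a state-preserving expectation $\E_K\colon pLp\to K$.

The $u_\lambda$ commute with $M$ and with each other, and $h^{it}u_\lambda h^{-it}=\lambda^{-it}u_\lambda$. Therefore
\[
\pi(x):=xu_\lambda\qquad(x\in M^{(\vphi,\lambda)})
\]
defines a unital $*$-homomorphism $\pi\colon M^{(\vphi,\mathrm{eig})}\to K_0'\cap L$. Its range and $K_0$ together generate $L$. Hence $x\otimes y\mapsto\pi(x)y$ is a $*$-homomorphism from the algebraic tensor product $M^{(\vphi,\mathrm{eig})}\odot K$ onto a weak* dense subalgebra of $pLp$.

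It remains to check that this map preserves the states. Let $x\in M^{(\vphi,\lambda)}$. The element $\E_K(\pi(x)p)$ is central in $K$, so it is the scalar $\hat\tau(\pi(x)p)$. This scalar equals $\vphi(x)$: for $\lambda=1$ use (\ref{eqn:trace}), and for $\lambda\neq1$ both vanish by invariance under the modular flows. Thus $\hat\tau(\pi(x)y)=\vphi(x)\kappa(y)$ for all $y\in K$.
\end{proof}

The second description interchanges the two crossed products, and holds for any $\vphi$. Let $\ell$ be the flow on $L^\infty(G)$ given by $(\ell_tf)(g)=f(g-\iota(t))$.

\begin{lem}\label{lem:interchange}
One has $c(M)\rtimes_\theta\Lambda\cong(M\ot L^\infty(G))\rtimes_{\sigma^\vphi\otimes\ell}\R$.
\end{lem}
\begin{proof}
Represent $c(M)$ on $L^2(M)\otimes L^2(\R)$, with $M$ acting on the first leg and $h^{it}$ acting as $\Delta_\vphi^{it}$ tensored with translation by $t$. Then $\theta_s$ is implemented by multiplication by $r\mapsto s^{ir}$. After the Fourier transform $\ell^2(\Lambda)\cong L^2(G)$, the crossed product therefore acts on $L^2(M)\otimes L^2(\R\times G)$, and $u_\lambda$ is multiplication by $(r,g)\mapsto(g+\iota(r)|\lambda)$.

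Now change variables by $(r,g)\mapsto(r,g+\iota(r))$. The $u_\lambda$ then generate $L^\infty(G)$, and $h^{it}$ becomes $\Delta_\vphi^{it}$ tensored with translation by $(t,\iota(t))$. Together with $M$, these are the usual generators of the right-hand side.
\end{proof}

\section{Central sequences of eigenoperators}\label{sec:central}

In this section we show that centrally extremal states absorb $\vphi_\Lambda$. The argument is a state-preserving version of the splitting theorems of McDuff \cite{McD70} and Araki \cite{Ara70}.

Let $M$ be a factor with a state $\vphi$. Let $\uf$ be a free ultrafilter on $\N$, and $(M^\uf,\vphi^\uf)$ the Ocneanu ultrapower (see \cite{AH14}). By (\ref{eqn:eigen}), every bounded sequence in $M^{(\vphi,\lambda)}$ represents an element of $M^\uf$. Let $A_\lambda$ be the set of these elements, and put $C_\lambda=A_\lambda\cap M'$. Then $A_1$ is the tracial ultrapower of $M^\vphi$, $A_\lambda^*=A_{1/\lambda}$, and $A_\lambda A_{\lambda'}\subset A_{\lambda\lambda'}$. A contraction in $A_\lambda$ is represented by contractions: replace $x_n$ by $x_n\max(1,|x_n|)^{-1}$. As $M$ is a factor, the canonical expectation $M^\uf\to M$ sends each $x\in M'\cap M^\uf$ to the scalar $\vphi^\uf(x)$.

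\begin{lem}\label{lem:extremal}
A centrally extremal almost periodic state on a factor is extremal.
\end{lem}
\begin{proof}
Let $z\in Z(M^\vphi)$, $\lambda\in\Sd(\vphi)$, and $y\in M^{(\vphi,\lambda)}$. Choose $0\neq x\in C_\lambda$. Both $x^*$ and $x^*y\in A_1$ commute with $z$, so $xx^*(yz-zy)=0$. Taking the expectation onto $M$ gives $yz=zy$. Hence $z$ is central in $M$.
\end{proof}

\begin{thm}\label{thm:absorb}
Let $\vphi$ be a centrally extremal almost periodic state on a type $\mathrm{III}$ factor $M$, and let $\Lambda=\Sd(\vphi)$. Then $(M,\vphi)\cong(M,\vphi)\ot(R_\Lambda,\vphi_\Lambda)$.
\end{thm}
\begin{proof}
Fix a $\|\cdot\|_\vphi$-dense sequence $(y_j)$ in $M$, and let $\lambda\in\Lambda\cap(0,1)$. By (\ref{eqn:eigen}), an element of $A_\lambda$ that commutes with every $y_j$ lies in $C_\lambda$. Let $\mathcal W$ be the set of partial isometries $w\in C_\lambda$ with $w^2=0$, and write $q(w)=w^*w+ww^*$.

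\medskip\noindent\textbf{Claim 1:} There is $w\in\mathcal W$ with $q(w)=1$.

\medskip
Take $0\neq x\in C_\lambda$ and let $f(s)=s^{-1}1_{(\epsilon,\infty)}(s)$. For small $\epsilon>0$, the element $v=xf(|x|)$ is a non-zero partial isometry in $C_\lambda$. Since $\vphi^\uf(vv^*)=\lambda\vphi^\uf(v^*v)<\vphi^\uf(v^*v)$, the projection $e=v^*v\wedge(1-vv^*)$ of the tracial algebra $C_1$ is non-zero. So $0\neq ve\in\mathcal W$.

Now let $w=(w_n)\in\mathcal W$, and put $q_n=w_n^*w_n+w_nw_n^*$ and $a=\vphi^\uf(q(w))$. For fixed $n$, the following tend to zero as $k\to\uf$:
\[
\|w_k^2\|_\vphi,\quad\|w_kw_k^*w_k-w_k\|_\vphi,\quad|\vphi(q_k)-a|,\quad|\vphi(q_nq_k)-a\vphi(q_n)|,\quad\|[w_k,y]\|_\vphi,
\]
where $y\in\{w_n,w_n^*,y_1,\ldots,y_n\}$. Choose $k(n)$ making all of them less than $1/n$. Then $w'=(w_{k(n)})$ lies in $\mathcal W$, commutes with $w$ and $w^*$, and satisfies $\vphi^\uf((1-q(w))q(w'))=(1-a)a$. Hence
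\[
w'':=w+(1-q(w))w'\in\mathcal W\qquad\text{and}\qquad\vphi^\uf(q(w''))=a+(1-a)a.
\]
Iterating from $ve$, we find $w^{(m)}\in\mathcal W$ with $\vphi^\uf(q(w^{(m)}))\to1$. For each $m$, choose a contractive coordinate of $w^{(m)}$ for which the first three quantities above, and the norms of the commutators with $y_1,\ldots,y_m$, are less than $1/m$. These coordinates represent the required element.

\medskip\noindent\textbf{Claim 2:} For every finite $S\subset M$ and $\epsilon>0$ there is a $\sigma^\vphi$-invariant subfactor $F$ with $(F,\vphi|_F)\cong(M_2(\C),\phi_\lambda)$ and $\|\E_{F^c}(y)-y\|_\vphi<\epsilon$ for all $y\in S$.

\medskip
Lemma~\ref{lem:extremal} and Theorem~\ref{thm:HN}(c) give an invariant copy $F_0$ of $(M_2(\C),\phi_\lambda)$. Let $w_0\in F_0$ be its matrix unit with eigenvalue $\lambda$, and let $w$ be as in Claim 1. In the finite factor $A_1$, both $w_0^*w_0$ and $w^*w$ have trace $1/(1+\lambda)$. Choose $b\in A_1$ with $b^*b=w_0^*w_0$ and $bb^*=w^*w$. Then $u=b+wbw_0^*$ is a unitary in $A_1$ with $uw_0u^*=w$.

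Represent $u$ by unitaries $u_n\in M^\vphi$. Since $uF_0u^*$ commutes with $M$, formula (\ref{eqn:expectation}) shows that $F=u_nF_0u_n^*$ satisfies the claim for $\uf$-almost every $n$.

\medskip
Let $(\lambda_k)$ list $\Lambda\cap(0,1)$ with every element repeated infinitely often. We construct commuting $\sigma^\vphi$-invariant subfactors $F_k$ with
\[
(F_k,\vphi|_{F_k})\cong(M_2(\C),\phi_{\lambda_k})\qquad\text{and}\qquad\|\E_{F_k^c}(y_j)-y_j\|_\vphi<2^{-k}\quad(j\leq k).
\]
Suppose $F=F_1\vee\cdots\vee F_{k-1}$ has been constructed. If $(x_n)$ is a bounded central sequence in one eigenspace of $\vphi$, then $\E_{F^c}(x_n)$ lies in the same eigenspace, and $\|\E_{F^c}(x_n)-x_n\|_\vphi\to0$ by (\ref{eqn:expectation}). Thus $\vphi|_{F^c}$ is centrally extremal with point spectrum $\Lambda$. We obtain $F_k$ by applying Claim 2 in $F^c$ to the matrix coefficients of $y_1,\ldots,y_k\in F\otimes F^c$.

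Let $P=\bigvee_kF_k$ and $P^c=P'\cap M$. The $\E_{F_k^c}$ are commuting orthogonal projections on $L^2(M,\vphi)$. Their product over $k>n$ converges to the expectation $\E_{>n}$ onto
\[
\bigcap_{k>n}F_k^c=F_1\vee\cdots\vee F_n\vee P^c,
\]
and $\|\E_{>n}(y_j)-y_j\|_\vphi\leq2^{-n}$ for $j\leq n$. Hence $M=P\vee P^c$. Since $\vphi$ is a product state on each $F_1\vee\cdots\vee F_n\vee P^c$, we get $(M,\vphi)\cong(P^c,\vphi|_{P^c})\ot(R_\Lambda,\vphi_\Lambda)$. The theorem follows because $(R_\Lambda,\vphi_\Lambda)$ is isomorphic to its tensor square.
\end{proof}

\section{Discrete decompositions}\label{sec:discrete}

This section constructs the invariant of Theorem~\ref{thm:E} and is used only in the proof of that theorem. Here $\Lambda\leq\R_+$ is any countable subgroup.

Let $\vphi$ be a $\Lambda$-almost periodic state on a factor $M$. Following \cite{Con74}, a \emph{discrete decomposition} of $(M,\vphi)$ is an identification
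\[
(M,\vphi)=(pLp,\hat\tau),\qquad L=N\rtimes_\theta\Lambda,
\]
where $N$ is properly infinite, $\theta$ is ergodic on $Z(N)$, $\tau\circ\theta_\lambda=\lambda\tau$, and $p\in N$ is a projection of trace one. One always exists. Take $L=M\ot B(\ell^2(\Lambda\times\N))$ with the weight $\vphi\otimes\Tr(k\,\cdot\,)$, where $k\delta_{\lambda,n}=\lambda\delta_{\lambda,n}$. Let $N$ be the centralizer, $u_\lambda$ the translations, and $p$ the projection given by $\delta_{1,1}$.

Write $Z(N)=L^\infty(X,\nu)$ for a nonsingular $\Lambda$-space $X$ with $\theta_\lambda(1_A)=1_{\lambda A}$. Put $\mu(A)=\tau(1_Ap)$, and let $1_{X_0}$ be the central support of $p$. The center of $M^\vphi=pNp$ is $L^\infty(X,\mu)$. Let $d$ record the type of $M^\vphi$, as in the introduction.

By ergodicity, $N$ is either of type $\mathrm I$ or of type $\mathrm{II}$. In the second case (II) holds. In the first case $N=L^\infty(X)\ot B(\ell^2)$, and we choose $\nu$ so that $\tau=\nu\otimes\Tr$. Then $\nu(\lambda A)=\lambda\nu(A)$, because automorphisms preserve abelian projections, and $d$ is the rank of $p$ on $X_0$. So (I) holds. In either case $(X,\mu,d)$ is a $\Lambda$-system.

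The system determines the class of $\nu$, which is that of $\bar\mu=\sum_\lambda t_\lambda\,\lambda_*\mu$ for any $t_\lambda>0$ with sum one. In case (I) it determines $\nu$ itself within this class: the ratio of two choices is invariant, and it equals $1$ $\mu$-almost everywhere.

\begin{lem}\label{lem:invariant}
The isomorphism class of $(X,\mu,d)$ depends only on that of $(M,\vphi)$. Moreover, $M$ is of type $\mathrm{III}_1$ if and only if the diagonal action of $\Lambda$ on $X\times\R_+$ is ergodic.
\end{lem}
\begin{proof}
For Borel $A\subset X_0$, the join of the range projections of the elements of $M^{(\vphi,\lambda)}1_A=pNu_\lambda p1_A$ is $p1_{\lambda A}$. Given a second decomposition, the identity of $Z(M^\vphi)$ is therefore implemented by an isomorphism $f\colon(X_0,\mu,d)\to(X_0',\mu',d')$ such that, modulo null sets,
\[
f(\lambda A\cap X_0)=\lambda f(A)\cap X_0'.
\]
Apply this to $X_0$ and to a countable separating family of sets, and discard invariant null sets. We find for all $x\in X_0$ and $\lambda\in\Lambda$ that $\lambda x\in X_0$ if and only if $\lambda f(x)\in X_0'$, and that then $f(\lambda x)=\lambda f(x)$. So $\lambda x\mapsto\lambda f(x)$ is a well-defined isomorphism $\Lambda X_0\to\Lambda X_0'$ of $\Lambda$-systems.

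By (\ref{eqn:crossed}), the core of $L$ is $(N\ot L^\infty(\R_+))\rtimes\Lambda$, where $\Lambda$ acts on the center by $\lambda(x,s)=(\lambda x,\lambda s)$. This action is free, so the center of the core is $L^\infty(X\times\R_+)^\Lambda$. The second assertion follows.
\end{proof}

\begin{lem}\label{lem:range}
Every $\Lambda$-system comes from a $\Lambda$-almost periodic state on an injective factor.
\end{lem}
\begin{proof}
In case (I), restrict $\nu$ to $\Lambda X_0$. Take $N=L^\infty(X,\nu)\ot B(\ell^2)$ and $\tau=\nu\otimes\Tr$, let $\theta$ act on the first leg, and let $p$ have rank $d\cdot1_{X_0}$.

In case (II), take $\nu=\bar\mu$. Let $(N_0,\tau_0,\theta^0)$ be the core of $R_\infty$, an injective type $\mathrm{II}_\infty$ factor. On $N=L^\infty(X,\nu)\ot N_0$ with $\tau=\nu\otimes\tau_0$, define
\[
(\theta_\lambda a)(\lambda x)=\theta^0_{m(\lambda,x)}(a(x)),\qquad m(\lambda,x)=\lambda\,\frac{d\nu}{d(\nu\circ\lambda)}(x).
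\]
This is an action because $m$ is a cocycle, and $\tau\circ\theta_\lambda=\lambda\tau$. Choose a projection $p$ with $\tau_0(p(x))=\frac{d\mu}{d\nu}(x)$.

In both cases $N\rtimes_\theta\Lambda$ is an injective factor, and its corner by $p$ has the prescribed system.
\end{proof}

The last lemma of this section will let us apply Theorem~\ref{thm:cohomology}.

\begin{lem}\label{lem:density}
Let $(P,\chi)$ be $(B(\ell^2),\Tr)$, or $(R_H\ot B(\ell^2),\vphi_H\otimes\Tr)$ for a countable subgroup $H\leq\R_+$. The automorphisms of $P$ that scale $\chi$ form a closed subgroup $\mathcal G$ of $\Aut(P)$. The subgroup $\mathcal H=\Ad\U(P^\chi)$ is normal in $\mathcal G$, and $\overline{\mathcal H}=\{\gamma\in\mathcal G\colon\chi\circ\gamma=\chi\}$.
\end{lem}
\begin{proof}
Since $P$ is a factor, $\mathcal G$ is the commutant of $\sigma^\chi$ in $\Aut(P)$. So it is closed and normalizes $\mathcal H$. For $\gamma\in\overline{\mathcal H}$, lower semicontinuity gives $\chi\circ\gamma^{\pm1}\leq\chi$, and hence $\chi\circ\gamma=\chi$.

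Conversely, let $\chi\circ\gamma=\chi$, and let $e_{ij}$ be the matrix units of $B(\ell^2)$. The factor $P^\chi$ contains a partial isometry $w$ from $e_{11}$ to $\gamma(e_{11})$. Then $u=\sum_i\gamma(e_{i1})we_{1i}$ is a unitary in $P^\chi$ that implements $\gamma$ on $B(\ell^2)$. This settles the first case, and it reduces the second to $\gamma=\gamma_0\otimes\id$ with $\vphi_H\circ\gamma_0=\vphi_H$.

Apply the same formula to $\gamma_0$ and the matrix units of the first $n$ tensor factors of $R_H$. The eigenvalues of $\gamma_0(e_{i1})$ and $e_{1i}$ cancel, so we obtain a unitary $u_n$ in the centralizer of $\vphi_H$ that implements $\gamma_0$ on these factors. The state-preserving automorphisms $\Ad u_n$ converge to $\gamma_0$ pointwise in $\|\cdot\|_{\vphi_H}$, and hence in the $u$-topology.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

As $M$ is of type $\mathrm{III}_1$, the group $\Lambda$ is dense and $R_\Lambda\cong R_\infty$. The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:extremal} and Theorem~\ref{thm:absorb}. For (ii)$\Rightarrow$(i), use matrix units in distant tensor factors of $R_\Lambda$.

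Assume (ii), so that $M\cong M\ot R_\infty$. Let $(K,\kappa)$ be as in Theorem~\ref{thm:split}. Parts (b) and (a) of Theorem~\ref{thm:HN} give $(R_\Lambda,\vphi_\Lambda)\ot(K,\kappa)\cong(R_\Lambda,\vphi_\Lambda)$. Therefore
\[
(M,\vphi)\cong(M,\vphi)\ot(R_\Lambda,\vphi_\Lambda)\ot(K,\kappa)\cong(M,\vphi)\ot(K,\kappa)\cong(M_\Lambda,\omega_\Lambda),
\]
which proves (iii).

Assume (iii). The pair $(M,\vphi)\ot(R_\Lambda,\vphi_\Lambda)$ satisfies (ii), and its underlying factor is isomorphic to $M$. By the previous paragraph it is isomorphic to $(M_\Lambda,\omega_\Lambda)$, and hence to $(M,\vphi)$. This proves (ii).

The final assertion follows from (iii), since (\ref{eqn:model}) does not involve $\vphi$.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The factor $M\ot R_\Lambda$ is of type $\mathrm{III}_1$, and both states satisfy (ii) and have point spectrum $\Lambda$.
\end{proof}

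The following example shows that ``centrally extremal'' cannot be weakened to ``extremal'' in Theorem~\ref{thm:A}, even if $M\cong M\ot R_\infty$. It also shows that the uniqueness in Theorem~\ref{thm:D} can fail when $Q$ is a full factor of type $\mathrm{III}$.

\begin{ex}\label{ex:sharp}
Let $(Q,\psi)=(L(\mathbb F_2),\tau)*(M_2(\C),\phi_\lambda)$. The $L(\mathbb F_2)$-bimodule $L^2(Q)\ominus\ell^2(\mathbb F_2)$ is a multiple of the coarse bimodule, and $\mathbb F_2$ is not inner amenable. So the conjugation representation of $\mathbb F_2$ on $L^2(Q)\ominus\C$ has spectral gap. In particular $\psi$ is extremal, with point spectrum $\lambda^\Z$.

Choose a countable dense subgroup $\Lambda_0$ not containing $\lambda$, and put $\Lambda=\lambda^\Z\Lambda_0$. Then $\psi\otimes\vphi_{\Lambda_0}$ and $\psi\otimes\vphi_\Lambda$ can both be viewed as states on $Q\ot R_\infty$, and both have point spectrum $\Lambda$. Both are extremal, since each centralizer contains a tensor product of irreducible subfactors. The second is centrally extremal.

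The first is not. By spectral gap, a bounded central sequence lies asymptotically in $1\otimes R_{\Lambda_0}$, and this subalgebra is orthogonal to the eigenoperators with eigenvalue $\lambda$. So the two states are not conjugate.
\end{ex}

\section{Proof of Theorem~\ref{thm:C}}

By Pontryagin duality, $G_M$ is compact with $\Gamma_M\subset\Lambda$ if and only if there is a continuous homomorphism
\[
\bar\delta\colon G\to\Aut(M)/\overline{\Inn}(M)\qquad\text{with}\qquad\bar\delta\circ\iota=\delta_M.
\]
A $\Lambda$-almost periodic state provides one through its action $\alpha$.

Conversely, suppose that $\bar\delta$ exists. Fix any state $\vphi$ on $M$ and write $\sigma=\sigma^\vphi$. We will show that the flows $\sigma\otimes\ell$ and $\id\otimes\ell$ on $M\ot L^\infty(G)$ are cocycle conjugate.

Translation by $\iota(\R)$ is a free ergodic measure-preserving flow on $G$. By Ambrose's theorem \cite{Amb41} it is a flow under a function. Thus, after discarding an invariant null set, each $g\in G$ can be written uniquely as
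\[
g=y+\iota(s),\qquad y\in Y,\quad0\leq s<r(y).
\]
Here $Y\subset G$ is Borel and $r$ is a positive Borel function. The map $Ty=y+\iota(r(y))$ is an aperiodic ergodic automorphism of $Y$ for a measure whose product with $ds$ is Haar measure. Define $r_n(y)$ for $n\in\Z$ by $T^ny=y+\iota(r_n(y))$.

Choose a Borel lift $y\mapsto\gamma_y\in\Aut(M)$ of $\bar\delta|_Y$. Then $\gamma_{Ty}^{-1}\sigma_{r(y)}\gamma_y\in\overline{\Inn}(M)$. Apply Theorem~\ref{thm:cohomology} to this map and the constant map $\id$, with $\mathcal H=\Inn(M)$, and replace $\gamma_y$ by $\gamma_y\rho(y)^{-1}$. After discarding another invariant null set, we have
\[
\gamma_{Ty}^{-1}\sigma_{r(y)}\gamma_y=\Ad w(1,y)
\]
for a Borel map $w(1,\cdot)\colon Y\to\U(M)$. Extend it to $w\colon\Z\times Y\to\U(M)$ by requiring $w(n+m,y)=w(n,T^my)w(m,y)$. Then $\gamma_{T^ny}^{-1}\sigma_{r_n(y)}\gamma_y=\Ad w(n,y)$ for all $n\in\Z$.

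For $g=y+\iota(s)$ as above, set $\beta_g=\sigma_s\gamma_y$. Given $t\in\R$, let $n$ be the integer with $r_n(y)\leq s+t<r_{n+1}(y)$, and set $W_t(g+\iota(t))=w(n,y)$. Since $g+\iota(t)=T^ny+\iota(s+t-r_n(y))$, we get
\[
\beta_{g+\iota(t)}^{-1}\,\sigma_t\,\beta_g=\gamma_{T^ny}^{-1}\,\sigma_{r_n(y)}\,\gamma_y=\Ad W_t(g+\iota(t)).
\]
So the automorphism $\beta=\int_G^\oplus\beta_g\,dg$ of $M\ot L^\infty(G)$ satisfies
\[
\beta^{-1}\circ(\sigma_t\otimes\ell_t)\circ\beta=\Ad W_t\circ(\id\otimes\ell_t).
\]
The cocycle identity for $w$ gives $W_{t+t'}=W_t\,(\id\otimes\ell_t)(W_{t'})$. The map $t\mapsto W_t$ is Borel, and a Borel cocycle is strongly continuous. This proves the cocycle conjugacy.

Cocycle conjugate actions have isomorphic crossed products, so Lemma~\ref{lem:interchange} yields
\[
c(M)\rtimes_\theta\Lambda\cong M\ot(L^\infty(G)\rtimes_\ell\R).
\]
The same lemma for $\C$ identifies $L^\infty(G)\rtimes_\ell\R$ with $L^\infty(\R_+)\rtimes\Lambda$. The action of $\Lambda$ on $\R_+$ is free and ergodic and preserves an infinite non-atomic measure, so this factor is $R\ot B(\ell^2)$. Since $M$ is of type $\mathrm{III}$, it follows that $c(M)\rtimes_\theta\Lambda\cong M\ot R$, and that this factor is isomorphic to its corner $M_\Lambda$.

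The state $\omega_\Lambda$ is extremal with point spectrum $\Lambda$, and the point spectrum of any extremal almost periodic state on $M$ is a countable dense subgroup. This gives (1). In (2), the map $\Sd$ is injective by Theorem~\ref{thm:A}. It is surjective because for $\Lambda\supset\Gamma_M$ the factor $M\cong M\ot R\ot R_\infty\cong M_\Lambda\ot R_\Lambda$ carries the centrally extremal state $\omega_\Lambda\otimes\vphi_\Lambda$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:D}}

Put $M=Q\ot N$, and let $\alpha$ be the action of $G=\widehat\Lambda$ that extends $\sigma^\vphi$. We treat $\alpha$ as a deformation and apply Popa's spectral gap method \cite{Pop07}. See \cite{HMV19} for the use of spectral gap in tensor products of type $\mathrm{III}$ factors.

\medskip\noindent\textbf{Claim 1:} One has $\sup_{a\in\U(Q)}\|\alpha_g(a)-a\|_\vphi\to0$ as $g\to0$.

\medskip
By \cite[Theorem 2.1]{Con76}, there are $a_1,\ldots,a_k\in\U(Q)$ and $C>0$ such that the squared distance from any $\eta\in L^2(Q)$ to $\C1$ is at most $C\sum_i\|a_i\eta-\eta a_i\|^2$. Tensoring with $L^2(N)$, we obtain
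\[
\|a\eta-\eta a\|^2\leq4C\sum_i\|a_i\eta-\eta a_i\|^2\qquad(a\in\U(Q),\ \eta\in L^2(M)).
\]
Let $\phi$ be the product of $\tau$ with a state on $N$, let $\xi\in L^2(M)$ be its vector, and let $v_t=(D\vphi:D\phi)_t$. For $a\in Q$ we have $a\xi=\xi a$ and $\sigma_t^\vphi(a)=v_tav_t^*$. So $\eta=v_t^*\xi$ satisfies $\|a\eta-\eta a\|=\|\sigma_t^\vphi(a)-a\|_\phi$. Hence
\[
\|\alpha_g(a)-a\|_\phi^2\leq4C\sum_i\|\alpha_g(a_i)-a_i\|_\phi^2\qquad(a\in\U(Q))
\]
for $g\in\iota(\R)$, and by continuity for all $g\in G$. The claim follows, since $\|\cdot\|_\phi$ and $\|\cdot\|_\vphi$ both induce the strong topology on bounded sets.

\medskip\noindent\textbf{Claim 2:} There are projections $e\in Q$ and $f\in M^\vphi$, a unital normal $*$-homomorphism $\pi\colon eQe\to fM^\vphi f$, and a non-zero partial isometry $v\in eMf$ with $av=v\pi(a)$ for all $a\in eQe$.

\medskip
Both $Q$ and $M^\vphi$ are finite subalgebras with expectation. If the claim fails, then Popa's intertwining theorem \cite{Pop06}, in the form of \cite[Theorem 4.3]{HI17}, gives a net $(b_i)$ in $\U(Q)$ with $\|\E_1(x^*b_iy)\|_\vphi\to0$ for all $x,y\in M$.

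For $\lambda\in\Lambda$, the span of $M^{(\vphi,\lambda)}(M^{(\vphi,\lambda)})^*$ is a non-zero ideal of the finite factor $M^\vphi$. So $1$ is a finite sum $\sum_jy_jx_j^*$ with $x_j,y_j\in M^{(\vphi,\lambda)}$. Then $\E_\lambda(b_i)=\sum_jy_j\E_1(x_j^*b_i)$, and thus $\|\E_\lambda(b_i)\|_\vphi\to0$ for every $\lambda$.

By Claim 1, there is an open neighborhood $V$ of $0$ such that $\|\alpha_g(b_i)-b_i\|_\vphi\leq\frac12$ for all $i$ and all $g\in V$. With $c_\lambda=\frac1{|V|}\int_V(g|\lambda)\,dg$, we get
\[
\frac14\leq\Big\|\frac1{|V|}\int_V\alpha_g(b_i)\,dg\Big\|_\vphi^2=\sum_{\lambda\in\Lambda}|c_\lambda|^2\|\E_\lambda(b_i)\|_\vphi^2.
\]
As $(c_\lambda)$ is square summable, the right side tends to zero. This contradiction proves the claim.

\medskip
For $s>0$, let $(M,\vphi)^s$ be the corner of $(M\ot B(\ell^2),\vphi\otimes\Tr)$ by a projection of weight $s$ in the centralizer, with the weight normalized to a state. The centralizer is a type $\mathrm{II}_\infty$ factor. So this amplification is well defined, it is extremal with the same point spectrum, and $((M,\vphi)^s)^t\cong(M,\vphi)^{st}$. We use the same notation for other extremal almost periodic states on diffuse factors.

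\medskip\noindent\textbf{Claim 3:} There are $s,t>0$ with $(M,\vphi)^s\cong(Q,\tau)^t\ot(R_\Lambda,\vphi_\Lambda)$.

\medskip
Let $A=\pi(eQe)$ and $D=A'\cap fMf$. Then $D$ is $\sigma^\vphi$-invariant and contains $r=v^*v$. The projection $vv^*$ commutes with $eQe$, so it equals $e\otimes q$ for a projection $q\in N$. The isomorphism $\Ad v\colon rMr\to eQe\ot qNq$ carries $Ar$ onto $eQe\otimes q$. It therefore carries the relative commutant $rDr$ onto $e\otimes qNq$.

Let $z$ be the central support of $r$ in $D$. Then $Dz$ is a diffuse injective factor. The modular flow of $\vphi|_D$ fixes the center of $D$, so $z\in M^\vphi$. Choose partial isometries $d_i\in D$ with $d_i^*d_i\leq r$ and $\sum_id_id_i^*=z$. For $x\in zMz$, each $d_i^*xd_j$ lies in $rMr=Ar\vee rDr$. Hence $zMz=Az\vee Dz$.

For positive $y\in Dz$, the functional $a\mapsto\vphi(\pi(a)y)$ is a trace on the factor $eQe$, because $A\subset M^\vphi$. So $\vphi(\pi(a)y)=\tau(e)^{-1}\tau(a)\vphi(y)$. It follows that
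\[
(M,\vphi)^{\vphi(z)}\cong(Q,\tau)^{\tau(e)}\ot(Dz,\vphi_0),
\]
where $\vphi_0$ is the normalized restriction of $\vphi$. The left side is extremal and almost periodic with point spectrum $\Lambda$, so the same holds for $\vphi_0$. Theorem~\ref{thm:HN}(a) now proves the claim.

\medskip
Amplifying by $1/s$ and using Theorem~\ref{thm:HN}(a) once more, we conclude that
\[
(M,\vphi)\cong(Q,\tau)\ot(R_\Lambda,\vphi_\Lambda)^{t/s}\cong(Q,\tau)\ot(R_\Lambda,\vphi_\Lambda).
\]
This completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:E}}

By Lemmas~\ref{lem:invariant} and~\ref{lem:range}, and the uniqueness of the injective type $\mathrm{III}_1$ factor \cite{Haa87}, it remains to show that the system determines $(M,\vphi)$ when $M$ is injective. We follow Krieger's strategy \cite{Kri76} of reducing to a single transformation.

Let $(N,\tau,\theta,p)$ and $(N',\tau',\theta',p')$ be discrete decompositions of injective factors with isomorphic systems. The crossed products $L$ and $L'$ are injective, being factors with injective corners. We identify both $Z(N)$ and $Z(N')$ equivariantly with $L^\infty(X,\nu)$, so that $p$ and $p'$ give the same measure $\mu$. In case (I) we take for $\nu$ the measure determined by the system. In case (II) we take $\nu=\bar\mu$.

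Since $\Lambda$ is abelian, the fixed set of each $\lambda\in\Lambda$ is invariant, and hence null or conull. Let $H$ be the kernel of the action, so that $\Lambda/H$ acts essentially freely. In case (I), the relation $\nu(\lambda A)=\lambda\nu(A)$ forces $H=\{1\}$. Put $B=N\rtimes H$ and $B'=N'\rtimes H$. Let $(P,\chi)$ be $(B(\ell^2),\Tr)$ in case (I), and $(R_H\ot B(\ell^2),\vphi_H\otimes\Tr)$ in case (II).

\medskip\noindent\textbf{Claim 1:} Both $(B,\hat\tau)$ and $(B',\hat\tau')$ are isomorphic to $(L^\infty(X)\ot P,\nu\otimes\chi)$, by maps that are the identity on $L^\infty(X)$.

\medskip
In case (I) this holds by the choice of $\nu$. In case (II), choose a projection $q\in N$ with $\tau(1_Aq)=\nu(A)$ for all Borel $A$. It is finite with central support $1$, so $1$ is a sum of infinitely many projections equivalent to $q$ in $N$. Thus $(B,\hat\tau)\cong(qBq,\hat\tau)\ot(B(\ell^2),\Tr)$.

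Disintegrate $(N,\tau,\theta|_H)$ over $(X,\nu)$ into injective type $\mathrm{II}_\infty$ factors $(N_x,\tau_x)$ with trace-scaling actions of $H$. Then $\tau_x(q_x)=1$ and
\[
(qBq,\hat\tau)=\int_X^\oplus\big(q_x(N_x\rtimes H)q_x,\hat\tau_x\big)\,d\nu(x).
\]
Almost every fiber is a diffuse injective factor with an extremal almost periodic state of point spectrum $H$. By Theorem~\ref{thm:HN}(a) it is isomorphic to $(R_H,\vphi_H)$.

These isomorphisms can be chosen measurably. Indeed, by \cite[Section IV.8]{Tak02} we may take the field of algebras to be constant, with a Borel field of states $\psi_x$ on $R_H$. We then apply the Jankov--von Neumann selection theorem to the Borel set $\{(x,\gamma)\in X\times\Aut(R_H)\colon\psi_x\circ\gamma=\vphi_H\}$. The same argument applies to $B'$.

\medskip\noindent\textbf{Claim 2:} There is an isomorphism $\Phi\colon(L,\hat\tau)\to(L',\hat\tau')$ that is the identity on $L^\infty(X)$.

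\medskip
Suppose first that $\Lambda/H$ is finite, with coset representatives $\lambda_1,\ldots,\lambda_n$. Then $X$ is the orbit of one point $x_0$, and $e=1_{\{x_0\}}$ satisfies $eLe=Be$. Claim 1 and the matrix units $u_{\lambda_i}eu_{\lambda_j}^*$ identify $(L,\hat\tau)$ with
\[
\big(P,\nu(\{x_0\})\chi\big)\ot\big(M_n(\C),\Tr(\mathrm{diag}(\lambda_1,\ldots,\lambda_n)\,\cdot\,)\big),
\]
and $L^\infty(X)$ with the diagonal matrices. The same description holds for $L'$.

Now suppose that $\Lambda/H$ is infinite. By \cite{CFW81}, the orbits of $\Lambda$ are almost everywhere those of a single aperiodic nonsingular automorphism $T$. Write $Tx=c(x)x$ with $c\colon X\to\Lambda$ Borel, and define the unitary
\[
U=\sum_{\lambda\in\Lambda}u_\lambda1_{\{c=\lambda\}}\in L.
\]
It normalizes $B$. By aperiodicity, the canonical expectation $\E_B\colon L\to B$ annihilates $U^n$ for $n\neq0$. If $A=\{x\colon\lambda x=T^nx\}$, then $u_\lambda1_A\in U^nB$. Hence $L=B\rtimes_{\Ad U}\Z$, with canonical expectation $\E_B$, and $\hat\tau=\hat\tau\circ\E_B$. Define $U'\in L'$ using the same function $c$.

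Identify $B$ and $B'$ with $L^\infty(X)\ot P$ by Claim 1. There is a Borel field $\gamma_x\in\Aut(P)$ with $(UbU^*)(Tx)=\gamma_x(b(x))$, and a corresponding field $\gamma_x'$ for $U'$. For positive $b\in B$, (\ref{eqn:crossed}) gives
\[
\int_X\chi(\gamma_x(b(x)))\,d(\nu\circ T)(x)=\hat\tau(UbU^*)=\int_Xc(x)\chi(b(x))\,d\nu(x).
\]
The same holds for $\gamma'$. By uniqueness of disintegration, for almost every $x$,
\[
\chi\circ\gamma_x=c(x)\frac{d\nu}{d(\nu\circ T)}(x)\,\chi=\chi\circ\gamma_x'.
\]
Lemma~\ref{lem:density} and Theorem~\ref{thm:cohomology} now provide a Borel field of $\chi$-preserving automorphisms $\rho_x$, and a unitary $w\in L^\infty(X)\ot P^\chi$, with
\[
\rho_{Tx}\,\gamma_x\,\rho_x^{-1}=\Ad w(Tx)\circ\gamma_x'.
\]
Thus $\rho=\int^\oplus\rho_x\colon B\to B'$ preserves the weights and conjugates $\Ad U$ to $\Ad(wU')$. It extends to an isomorphism $\Phi\colon L\to L'$ with $\Phi(U)=wU'$. Since $\Phi$ intertwines $\E_B$ and $\E_{B'}$, it preserves the weights. This proves the claim.

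\medskip
The map $\Phi$ carries the centralizer $N$ onto $N'$, and $\tau'(1_A\Phi(p))=\mu(A)=\tau'(1_Ap')$ for every Borel $A$. By the comparison theorem, $\Phi(p)$ and $p'$ are equivalent in $N'$. Conjugating by a partial isometry of $N'$ gives $(pLp,\hat\tau)\cong(p'L'p',\hat\tau')$.\hfill$\square$

\begin{ex}
Let $\Lambda$ be dense, and let it act on $(X,\mu)$ by a mixing probability-preserving action. The diagonal action on $X\times\R_+$ is then ergodic. To see this, let $F$ be a bounded invariant function. After convolving in the second variable, we may assume that $s\mapsto F_s\in L^2(X)$ is continuous, with $F_{\lambda s}=F_s\circ\lambda^{-1}$. Taking distinct $\lambda_n\to1$ and using mixing shows that each $F_s$ is constant. Then $F$ is constant because $\Lambda$ is dense.

So $(X,\mu,\infty)$ corresponds to an almost periodic state on $R_\infty$ with point spectrum $\Lambda$. Two such states are conjugate if and only if the two actions are isomorphic.
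\end{ex}

\begin{thebibliography}{CFW81}

\bibitem[Amb41]{Amb41} W. Ambrose, \emph{Representation of ergodic flows}, Ann. of Math. \textbf{42} (1941).

\bibitem[AH14]{AH14} H. Ando and U. Haagerup, \emph{Ultraproducts of von Neumann algebras}, J. Funct. Anal. \textbf{266} (2014).

\bibitem[Ara70]{Ara70} H. Araki, \emph{Asymptotic ratio set and property $L'_\lambda$}, Publ. RIMS \textbf{6} (1970/71).

\bibitem[Con72]{Con72} A. Connes, \emph{\'Etats presque p\'eriodiques sur une alg\`ebre de von Neumann}, C. R. Acad. Sci. Paris \textbf{274} (1972).

\bibitem[Con74]{Con74} A. Connes, \emph{Almost periodic states and factors of type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{16} (1974).

\bibitem[Con76]{Con76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976).

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman, and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981).

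\bibitem[CT77]{CT77} A. Connes and M. Takesaki, \emph{The flow of weights on factors of type $\mathrm{III}$}, T\^ohoku Math. J. \textbf{29} (1977).

\bibitem[Haa87]{Haa87} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_1$}, Acta Math. \textbf{158} (1987).

\bibitem[Haa89]{Haa89} U. Haagerup, \emph{The injective factors of type $\mathrm{III}_\lambda$, $0<\lambda<1$}, Pacific J. Math. \textbf{137} (1989).

\bibitem[HN24]{HN24} M. Hartglass and B. Nelson, \emph{Uniqueness of extremal almost periodic states on the injective type $\mathrm{III}_1$ factor}, arXiv:2406.00874.

\bibitem[HI17]{HI17} C. Houdayer and Y. Isono, \emph{Unique prime factorization and bicentralizer problem for a class of type $\mathrm{III}$ factors}, Adv. Math. \textbf{305} (2017).

\bibitem[HM26]{HM26} C. Houdayer and A. Marrakchi, \emph{Uniqueness of almost periodic outer flows on the hyperfinite type $\mathrm{II}_1$ factor}, arXiv:2605.02781.

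\bibitem[HMV19]{HMV19} C. Houdayer, A. Marrakchi, and P. Verraedt, \emph{Fullness and Connes' $\tau$ invariant of type $\mathrm{III}$ tensor product factors}, J. Math. Pures Appl. \textbf{121} (2019).

\bibitem[JT84]{JT84} V. F. R. Jones and M. Takesaki, \emph{Actions of compact abelian groups on semifinite injective factors}, Acta Math. \textbf{153} (1984).

\bibitem[KT92]{KT92} Y. Kawahigashi and M. Takesaki, \emph{Compact abelian group actions on injective factors}, J. Funct. Anal. \textbf{105} (1992).

\bibitem[Kri76]{Kri76} W. Krieger, \emph{On ergodic flows and the isomorphism of factors}, Math. Ann. \textbf{223} (1976).

\bibitem[Mar25]{Mar25} A. Marrakchi, \emph{Almost almost periodic type $\mathrm{III}_1$ factors and their 3-cohomology obstructions}, arXiv:2502.01516.

\bibitem[McD70]{McD70} D. McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. \textbf{21} (1970).

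\bibitem[Pop06]{Pop06} S. Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006).

\bibitem[Pop07]{Pop07} S. Popa, \emph{On Ozawa's property for free group factors}, Int. Math. Res. Not. (2007).

\bibitem[Sut85]{Sut85} C. E. Sutherland, \emph{A Borel parametrization of Polish groups}, Publ. RIMS \textbf{21} (1985).

\bibitem[ST85]{ST85} C. E. Sutherland and M. Takesaki, \emph{Actions of discrete amenable groups and groupoids on von Neumann algebras}, Publ. RIMS \textbf{21} (1985).

\bibitem[Tak02]{Tak02} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 2002.

\bibitem[Tak03]{Tak03} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\end{thebibliography}

\end{document}
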